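# Zero modes at one-dimensional topological junctions: a proof by one projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gontier and Tauber proved that a junction of two one-dimensional insulators with the same symmetries and different indices carries zero modes, without assuming periodicity or ergodicity. We give a shorter proof. The left insulator defines a projection that maps the decaying solutions of the right insulator to its own, and the kernel of this map consists of the zero modes. Rank–nullity then settles the integer classes, and a straight-line path settles both $\mathbb Z_2$ classes. We also give a short self-contained proof of their classification of symmetric Lagrangian planes.

## 1. Previous results and what is new

Theorems 1 and 4 below are the two main results of Gontier and Tauber [GT, Theorems 2.14 and 2.10]. They prove the junction theorem by converting Lagrangian planes into unitary matrices and identifying zero modes with the eigenvalue $1$ of a product of two such matrices. Three separate arguments follow:

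- an intersection count of eigenspaces in classes AIII, BDI and CII;
- a pairing of conjugate eigenvalues in class D;
- the identity $\operatorname{Pf}A\,\operatorname{Pf}B=\exp(\frac12\operatorname{tr}\log A^TB)$ in class DIII.

Each case needs a second lemma, which relates the indices of the solutions decaying at $+\infty$ and at $-\infty$ [GT, Lemmas 4.1–4.6].

Fulga, Hassler, Akhmerov and Beenakker [FHAB] had earlier made the corresponding counts for reflection matrices, in the same three cases, and obtained exact parity formulas in D and DIII. For chiral systems, counting decaying solutions of each chirality is a familiar method [GS, QZS]. Related problems have been treated uniformly in the symmetry class by Clifford modules and $K$-theory [AMZ, BCLR].

**What is new is the proof.** Lemma 3 below replaces all six of those lemmas and the eigenvalue criterion. It compares the two materials directly, so the index of the solutions decaying at $-\infty$ is never computed. It needs no coordinates, no eigenvalue pairing and no Pfaffian identity. The only property of the $\mathbb Z_2$ indices that we use is that they are constant along paths.

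The path in Lemma 3 is the classical contraction of the Lagrangian planes transverse to a fixed one [A]. Our observation is that this contraction preserves every symmetry and, when centred at the left material, proves the theorem. The analytic input, Lemma 2, comes from [G, GT], and we reprove it by their argument.

Section 3 proves the junction theorem. Section 4 constructs the coordinates in which the indices are defined and proves the classification, including the normal forms and quotient descriptions that [GT] takes from [GMP]. Section 5 covers continuous junctions and lattice models. No result of the cited papers is assumed.

## 2. Setting and statement

Let $\mathcal L$ be a differential operator of order $p$ on functions $\mathbb R\to\mathbb C^M$. Let $\mathcal D$ be the Sobolev space $H^p(\mathbb R,\mathbb C^M)$, and put
$$V=\mathbb C^{Mp},\qquad N=\tfrac12Mp,\qquad \gamma u=(u(0),\dots,u^{(p-1)}(0))\in V .$$
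Inner products are antilinear in the first argument. As in [GT], we assume the following.

- **(A1)** $\mathcal L$ defines a self-adjoint operator $H$ on $L^2$ with domain $\mathcal D$.
- **(A2)** The Cauchy problem is well posed: $\gamma$ maps the $H^p_{\rm loc}$ solutions of $\mathcal L\psi=0$ bijectively onto $V$.
- **(A3)** Green's formula defines a nondegenerate skew-Hermitian form $\omega$ on $V$:
$$\omega(\gamma u,\gamma v)=\int_0^\infty\big(\langle u,\mathcal Lv\rangle-\langle\mathcal Lu,v\rangle\big)\,dt,\qquad u,v\in C_c^\infty. \tag{1}$$

**Symmetries.** These are antiunitary maps $T,C$ and a unitary map $S$ of $\mathbb C^M$ with
$$HT=TH,\qquad HC=-CH,\qquad HS=-SH,$$
$$T^2=\varepsilon_T=\pm1,\qquad C^2=\varepsilon_C=\pm1,\qquad S^2=1.$$
They act pointwise on functions and componentwise on $V$. The ten classes are:

- A (no symmetry) and AIII ($S$ only);
- AI and AII ($T$ only, with $\varepsilon_T=+1$ and $-1$);
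- D and C ($C$ only, with $\varepsilon_C=+1$ and $-1$);
- BDI, DIII, CII and CI ($T$, $C$ and $S=TC$), with $(\varepsilon_T,\varepsilon_C)=(+,+)$, $(-,+)$, $(-,-)$ and $(+,-)$.

A subspace of $V$ is *isotropic* if $\omega$ vanishes on it. Its dimension is then at most $N$, and it is *Lagrangian* if the dimension equals $N$. Let $\Lambda$ be the set of Lagrangian planes invariant under the symmetries present.

**Indices.** In coordinates $V=\mathbb C^N\oplus\mathbb C^N$ adapted to $\omega$ and the symmetries (Section 4), each $\ell\in\Lambda$ is the graph of a unitary matrix $U$. This matrix is real in class D, and real and antisymmetric in class DIII. In AIII, BDI and CII the coordinates satisfy $S(x,y)=(y,x)$. The index of [GT] is
$$\operatorname{Ind}\ell=\begin{cases}\det U&\text{in D},\\ \operatorname{Pf}U&\text{in DIII},\\ \dim\ker(U-1)&\text{in AIII, BDI, CII}.\end{cases}$$
We use only two immediate consequences of this definition.

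- **(I1)** In D and DIII the index is continuous with values $\pm1$, so it is constant along paths in $\Lambda$.
- **(I2)** In AIII, BDI and CII, $\operatorname{Ind}\ell=\dim\{z\in\ell:Sz=z\}$.

Finally, set
$$\ell^\pm=\{\gamma\psi:\ \mathcal L\psi=0,\ \psi\in L^2(\mathbb R_\pm)\}.$$
If $0\notin\sigma(H)$, then $\ell^+\in\Lambda$ by Lemma 2, and $\operatorname{Ind}H$ is defined as $\operatorname{Ind}\ell^+$.

**Theorem 1.** *Let $H_L$ and $H_R$ satisfy (A1)–(A3) and have the same symmetries. Suppose that $0\notin\sigma(H_L)\cup\sigma(H_R)$ and that the junction operator*
$$H_\sharp=\mathbf 1_{\mathbb R_-}H_L+\mathbf 1_{\mathbb R_+}H_R$$
*is self-adjoint on $\mathcal D$. Then $\omega_L=\omega_R$, and with both indices computed in the same adapted coordinates:*

1. *In D and DIII, if $\operatorname{Ind}H_L\ne\operatorname{Ind}H_R$, then $\dim\ker H_\sharp\ge1$.*
2. *In AIII, BDI and CII, $\dim\ker H_\sharp\ge|\operatorname{Ind}H_R-\operatorname{Ind}H_L|$.*

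## 3. Proof of the junction theorem

**Lemma 2.** *Under (A1)–(A3), the spaces $\ell^\pm$ are isotropic and invariant, and*
$$\ell^\pm=\{\gamma u:\ u\in\mathcal D,\ Hu=0\text{ on }\mathbb R_\pm\}.\tag{2}$$
*If $0\notin\sigma(H)$, then $V=\ell^+\oplus\ell^-$ and $\ell^\pm\in\Lambda$.*

*Proof.* By the closed graph theorem, $H:\mathcal D\to L^2$ is bounded for the Sobolev norm. Hence $C_c^\infty$ is a core and (1) holds on $\mathcal D$. Since $H$ is symmetric, the same integral over $\mathbb R_-$ equals $-\omega(\gamma u,\gamma v)$.

The inclusion $\supset$ in (2) follows from (A2). Conversely, take a solution in $L^2(\mathbb R_\pm)$ and multiply it by a smooth cutoff equal to $1$ on $\mathbb R_\pm$ and to $0$ near $\mp\infty$. The product $u$ satisfies $u,\mathcal Lu\in L^2$. By locality, $\langle Hv,u\rangle=\langle v,\mathcal Lu\rangle$ for all $v\in C_c^\infty$. So $u$ lies in the domain of $H^*$, which is $\mathcal D$. This proves (2). Invariance follows from (2), and isotropy from (2) and Green's formula.

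If $0\notin\sigma(H)$, every $u\in\mathcal D$ can be written as
$$u=H^{-1}\mathbf 1_{\mathbb R_-}Hu+H^{-1}\mathbf 1_{\mathbb R_+}Hu .$$
Applying $\gamma$ gives $V=\ell^++\ell^-$. Both summands have dimension at most $N$, so both have dimension $N$ and the sum is direct. ∎

**Lemma 3.** *Let $A,B,W\in\Lambda$ with $V=B\oplus W$, and let $k=\dim(A\cap W)$.*

*(a) If $k=0$, then $A$ and $B$ are joined by a path in $\Lambda$.*

*(b) If $S$ is present, then $|\dim A_+-\dim B_+|\le k$. Here $A_\pm$ and $B_\pm$ are the $\pm1$ eigenspaces of $S$ in $A$ and $B$.*

*Proof.* Let $P$ be the projection onto $B$ along $W$. It commutes with the symmetries, because $B$ and $W$ are invariant. Its restriction to $A$ has kernel $A\cap W$.

(a) For $0\le s\le1$ put $P_s=P+s(1-P)$. Since $B$ and $W$ are isotropic,
$$\omega(P_sx,P_sy)=s\,\omega(x,y)\qquad(x,y\in V).$$
The map $P_s$ commutes with the symmetries, and it is injective on $A$ because $PP_s=P$. So $P_sA$ is a continuous path in $\Lambda$ from $P_0A=B$ to $P_1A=A$.

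(b) The projection maps $A_\pm$ into $B_\pm$, so rank–nullity gives $\dim A_\pm-\dim B_\pm\le k$. These two differences are opposite, since $\dim A=\dim B$. ∎

*Proof of Theorem 1.* For $u,v\in\mathcal D$, Green's formula on the two half-lines gives
$$0=\langle u,H_\sharp v\rangle-\langle H_\sharp u,v\rangle=(\omega_R-\omega_L)(\gamma u,\gamma v).$$
So the two forms agree. By Lemma 2, the planes
$$A=\ell_R^+,\qquad B=\ell_L^+,\qquad W=\ell_L^-$$
satisfy the hypotheses of Lemma 3.

Let $x\in A\cap W$. By (2), there are $u_L,u_R\in\mathcal D$ with $\gamma u_L=\gamma u_R=x$ such that $H_Lu_L=0$ on $\mathbb R_-$ and $H_Ru_R=0$ on $\mathbb R_+$. Since the Cauchy data match, $u=\mathbf 1_{\mathbb R_-}u_L+\mathbf 1_{\mathbb R_+}u_R$ lies in $\mathcal D$. It satisfies $H_\sharp u=0$ and $\gamma u=x$. Hence $\dim\ker H_\sharp\ge k$.

Part 1 now follows from Lemma 3(a) and (I1), and part 2 from Lemma 3(b) and (I2). ∎

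## 4. Adapted coordinates and the classification

This section is finite-dimensional linear algebra and is independent of Section 3. Steps 1–3 justify the definition of the index. Steps 4 and 5 complete the classification and are not needed for Theorem 1. The description of the ten spaces as orbits is classical; see [M, §24] and [SCR].

Write $\omega(x,y)=\langle x,Jy\rangle$, where $J=-J^*$ is invertible. Substituting the symmetries into (1) gives
$$TJ=JT,\qquad CJ=-JC,\qquad SJ=-JS.\tag{3}$$
Let $\mathcal K$ denote complex conjugation, and let $\Omega=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix}$.

**Theorem 4.** *Let $\omega$ be any nondegenerate skew-Hermitian form on $\mathbb C^{2N}$ that has a Lagrangian plane, and let the symmetries satisfy (3). Assume $N=2n$ in the rows where $n$ appears. In adapted coordinates, $\Lambda$ consists of the graphs of the matrices $U\in G$ satisfying the condition below, and it is homeomorphic to the space in the last column. In the five classes with an index, the index labels the connected components. In the other five, $\Lambda$ is connected.*

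| Class | $G$ | Condition | Space |
|---|---|---|---|
| A | $\mathrm U(N)$ | none | $\mathrm U(N)$ |
| D | $\mathrm O(N)$ | none | $\mathrm O(N)$ |
| C | $\mathrm{Sp}(n)$ | none | $\mathrm{Sp}(n)$ |
| AI | $\mathrm U(N)$ | $(U\mathcal K)^2=1$ | $\mathrm U(N)/\mathrm O(N)$ |
| AII | $\mathrm U(N)$ | $(U\mathcal K)^2=-1$ | $\mathrm U(2n)/\mathrm{Sp}(n)$ |
| AIII | $\mathrm U(N)$ | $U^2=1$ | $\bigsqcup_{j=0}^N\mathrm U(N)/(\mathrm U(j)\times\mathrm U(N-j))$ |
| BDI | $\mathrm O(N)$ | $U^2=1$ | $\bigsqcup_{j=0}^N\mathrm O(N)/(\mathrm O(j)\times\mathrm O(N-j))$ |
| CII | $\mathrm{Sp}(n)$ | $U^2=1$ | $\bigsqcup_{j=0}^n\mathrm{Sp}(n)/(\mathrm{Sp}(j)\times\mathrm{Sp}(n-j))$ |
| DIII | $\mathrm O(N)$ | $U^2=-1$ | $\mathrm O(2n)/\mathrm U(n)$ |
| CI | $\mathrm{Sp}(n)$ | $U^2=-1$ | $\mathrm{Sp}(n)/\mathrm U(n)$ |

*Proof.* **Step 1: graphs (Leray's correspondence).** The matrix $|J|$ is a real polynomial in $J^2$, so it commutes with the symmetries. Replacing the inner product by $\langle x,|J|y\rangle$, we may assume $J^2=-1$. Let $K_\pm=\ker(J\mp i)$. Then
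$$\omega(x,y)=i\langle x_+,y_+\rangle-i\langle x_-,y_-\rangle .$$
On a Lagrangian plane $\|x_+\|=\|x_-\|$, so the plane projects injectively to both $K_+$ and $K_-$. Hence $\dim K_\pm=N$, and the Lagrangian planes are exactly the graphs of unitaries $U:K_+\to K_-$. The correspondence is a homeomorphism, since a basis matrix $\binom XY$ of the plane gives $U=YX^{-1}$. By (3), $C$ preserves $K_\pm$, while $T$ and $S$ exchange them.

**Step 2: one standard normal form.**

> $(*)$ An antiunitary map $R$ with $R^2=1$ equals $\mathcal K$ in some orthonormal basis. One with $R^2=-1$ equals $\Omega\mathcal K$ in some orthonormal basis.

Take $v\ne0$. If $R^2=1$, one of $v+Rv$ and $i(v-Rv)$ is a nonzero fixed vector. If $R^2=-1$, then $\langle v,Rv\rangle=\langle R^2v,Rv\rangle=-\langle v,Rv\rangle$, so $(v,-Rv)$ is an orthogonal pair. Normalize, pass to the orthogonal complement, which is $R$-invariant, and induct.

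**Step 3: adapted coordinates.** Choose an orthonormal basis of $K_+$, using $(*)$ for $C$ if it is present. In classes A, D and C, choose a basis of $K_-$ in the same way. In the other classes, transport the basis of $K_+$ to $K_-$ by
$$\Sigma=\begin{cases}T&\text{in AI, AII},\\ S&\text{in AIII, BDI, CII},\\ iS&\text{in DIII, CI}.\end{cases}$$
When all three symmetries are present, $(TC)^2=1$ gives $CS=\varepsilon_T\varepsilon_C\,SC$, so $\Sigma$ commutes with $C$. A plane is invariant under the symmetries exactly when it is invariant under whichever of $C$ and $\Sigma$ are present.

In these coordinates $C(x,y)=(C_0x,C_0y)$, with $C_0=\mathcal K$ or $\Omega\mathcal K$. The graph of $U$ is $C$-invariant if and only if $U$ commutes with $C_0$, that is, $U\in\mathrm O(N)$ or $U\in\mathrm{Sp}(n)$ respectively. This gives the column $G$.

Also $\Sigma(x,y)=(\eta\kappa y,\kappa x)$, where $\eta=\Sigma^2=\pm1$, and $\kappa=\mathcal K$ if $\Sigma=T$ and $\kappa=1$ otherwise. The image of $(x,Ux)$ is $(\eta\kappa Ux,\kappa x)$. So the graph is $\Sigma$-invariant if and only if
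$$(U\kappa)^2=\eta .$$
This gives the column of conditions. In DIII it says that the orthogonal matrix $U$ is antisymmetric, which forces $N$ to be even and $\operatorname{Pf}U=\pm1$.

In the five classes with an index, these are the coordinates of [GT, §3]. The only difference is a common phase of the basis vectors in DIII, which does not affect $U$.

**Step 4: orbits.** The compact group $G$ acts by conjugation on the maps $U\kappa$ with $(U\kappa)^2=\eta$. Each orbit is homeomorphic to $G$ modulo a stabilizer.

*AI and AII.* Here $U\mathcal K$ is an arbitrary antiunitary map of square $\eta$. By $(*)$ there is one orbit, with stabilizer $\mathrm O(N)$ or $\mathrm{Sp}(n)$.

*AIII, BDI and CII.* Choose orthonormal bases of the two eigenspaces of $U$, using $(*)$ for $C_0$ if it is present. This conjugates $U$ within $G$ to a diagonal matrix that depends only on $\dim\ker(U-1)$. That dimension is the $j$ of the table, or $2j$ in CII. The stabilizer consists of the elements preserving both eigenspaces, as listed.

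*DIII and CI.* The matrix $U=\Omega$ is a solution. For any solution $U$, the map $C_0$ exchanges the complementary orthogonal spaces $\ker(U\mp i)$, so each has dimension $n$. Given two solutions $U$ and $U'$, each unitary $\ker(U-i)\to\ker(U'-i)$ extends uniquely to a unitary commuting with $C_0$. These extensions are exactly the elements of $G$ that conjugate $U$ to $U'$. So there is one orbit, with stabilizer $\mathrm U(n)$.

**Step 5: components.** The groups $\mathrm U(N)$, $\mathrm{Sp}(n)$ and $\mathrm{SO}(N)$ are connected, and in BDI each stabilizer contains a reflection. So outside D and DIII, each group and each orbit above is connected. When $U^2=1$, the orbits are separated by the continuous function $\dim\ker(U-1)=\frac12(N+\operatorname{tr}U)$. In D and DIII there are at most two components. The determinant takes both signs in D. The Pfaffian takes both signs in DIII, because $\operatorname{Pf}(gUg^T)=\det g\,\operatorname{Pf}U$. ∎

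## 5. Continuous junctions and lattice models

**Continuous junctions.** Let $H_L$ and $H_R$ be invertible. Let $H_\sharp$ agree with $H_L$ on $(-\infty,-X]$ and with $H_R$ on $[X,\infty)$. Following [GT, §4.4], assume that the three operators have the same symmetries and satisfy (A1)–(A3) at every cut point $t$, with Green forms $\omega_\bullet(t)$ continuous in $t$. The indices are compared in adapted coordinates that vary continuously along the path of forms
$$\omega_L(0)\ \rightsquigarrow\ \omega_L(-X)=\omega_\sharp(-X)\ \rightsquigarrow\ \omega_\sharp(X)=\omega_R(X)\ \rightsquigarrow\ \omega_R(0).$$
For Schrödinger and Dirac operators this path is constant.

*Conclusions 1 and 2 of Theorem 1 hold in this setting.*

For each of the three operators, $\ell_\bullet^+(t)$ consists of the Cauchy data at $t$ of a fixed space of solutions. It is therefore continuous in $t$ and of constant dimension. By Lemma 2 it is isotropic and invariant. Its dimension is $N$ for $H_L$ and $H_R$, and hence for $H_\sharp$, because $\ell_\sharp^+(X)=\ell_R^+(X)$. So its index is defined and independent of $t$. Now apply Lemma 3 to
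$$A=\ell_\sharp^+(-X),\qquad B=\ell_L^+(-X),\qquad W=\ell_L^-(-X)=\ell_\sharp^-(-X).$$
We have $\operatorname{Ind}A=\operatorname{Ind}H_R$ and $\operatorname{Ind}B=\operatorname{Ind}H_L$. As before, every vector of $A\cap W$ is the Cauchy datum of a zero mode of $H_\sharp$. ∎

**Lattice models.** Let $(Hu)_m=a_{m-1}^*u_{m-1}+b_mu_m+a_mu_{m+1}$, with bounded coefficients, $b_m$ Hermitian and $a_m$ invertible. Take $\mathcal D=\ell^2(\mathbb Z,\mathbb C^M)$ and $\gamma u=(u_0,u_1)$. Replace the two half-lines by $\{m\le0\}$ and $\{m\ge1\}$, and integrals by sums. Then
$$\omega(\gamma u,\gamma v)=\langle u_1,a_0^*v_0\rangle-\langle u_0,a_0v_1\rangle$$
is nondegenerate, and (2) follows directly from the recurrence. The rest of Section 3 applies unchanged.
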